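\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pj}{\mathbb{P}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\lb}{\mathcal{L}}
\newcommand{\tW}{\widetilde{W}}
\newcommand{\oX}{\overline{X}}
\newcommand{\oS}{\overline{S}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Pic}{\operatorname{Pic}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
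\newtheorem{lemma}[theorem]{Lemma}

\title{The cohomology of line bundles on a symmetric variety}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Symmetric variety, complete quadrics, Borel-Weil-Bott theorem, real flag manifold, Schubert cell}

\begin{document}

\begin{abstract}
We determine, in every degree, the cohomology of the special line bundles on an arbitrary normal embedding of a complex symmetric space $G/H$. This covers all line bundles on the non exceptional complete symmetric varieties, among them the varieties of complete quadrics. The multiplicity of an irreducible module is an isotypic Betti number of an explicit union of cells, built from the Schubert cells of a real form of $G$. As a consequence we classify the complete symmetric varieties on which the closed formula of Kato and Tchoudjem holds for all special line bundles.
\end{abstract}

\maketitle

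\section*{Introduction}

Our purpose is to extend the Borel-Weil-Bott theorem \cite{Bo} to the complete symmetric varieties of De Concini and Procesi \cite{CP} and, more generally, to all normal embeddings of a symmetric space.

Let $G$ be a connected complex reductive group with an involution $\sigma$, and let $H$ be a closed subgroup with the same identity component as $G^\sigma$. An \emph{embedding} of $G/H$ is a normal $G$ variety $X$ with open orbit $G/H$. Toric varieties, compactifications of reductive groups and the varieties of complete quadrics are examples. The cohomology groups of a linearized line bundle $\lb$ on $X$ are $G$ modules, and the problem is to decompose them. We call $\lb$ \emph{special} if the identity component of $H$ acts trivially on the fiber over the base point. This is automatic if the Lie algebra of $H$ is semi-simple, or if $G$ is semi-simple and $X$ is a non exceptional complete symmetric variety.

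The sections are described in \cite{CP}, and on a complete embedding the higher cohomology of a globally generated line bundle vanishes \cite{Br}. Much less is known for other line bundles. Demazure \cite{D} gave a topological formula for toric varieties. Kato \cite{Ka} and Tchoudjem \cite{T1} solved the problem for group compactifications, and Tchoudjem \cite{T2} extended their closed formula to the wonderful varieties of minimal rank. For special line bundles on a general complete symmetric variety he obtained in \cite{T3} the Euler characteristic and an upper bound for the multiplicities, and he determined the cohomology for two varieties of rank two, one being the variety of complete conics. As far as we know, the general case has remained open, already for complete quadric surfaces.

Here we solve the problem for all special line bundles on all embeddings. The answer is given in terms of the real form $\fk\oplus\fs$ of $\Lie G$ having $\sigma$ as Cartan involution. The fan of $X$ and the Schubert cells of the real flag manifolds define cells in the unit sphere of $\fs$. Linear inequalities, depending on $\lb$ and on a dominant weight $\mu$, select a subcomplex $Z(\lb,\mu)$. We prove that the irreducible module $V_\mu$ can occur only if $\sigma(\mu)=-\mu$, and that in this case
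$$
\Hom_G(V_\mu,H^i(X,\lb))\simeq\widetilde H^{i-1}(Z(\lb,\mu),\C)^\chi ,
$$
where $\chi$ is an explicit character of a compact group which acts on each cell by a sign (Theorem \ref{tmain}). When $G$ is a torus this is the formula of Demazure.

For a complete symmetric variety the closed formula of Kato and Tchoudjem is what remains if one ignores the incidence numbers of the real Schubert cells. We find exactly when it is correct (Theorem \ref{tclosed}). Besides the cases of minimal rank, it holds for the special line bundles in the series
$$
SL_{p+q}/S(GL_p\times GL_q),\qquad Sp_{2p+2q}/(Sp_{2p}\times Sp_{2q}),\qquad SO_{2n}/GL_n
$$
and in some cases of rank at most three. It fails for complete quadrics in $\Pj^n$ for every $n\geq2$.

Like the proofs of Kato and Tchoudjem, ours uses a Grothendieck-Cousin complex \cite{Ke}. We take the one attached to the $G$ orbits and resolve each of its terms by a relative de Rham complex. This leaves finite dimensional spaces of invariant differential forms. We filter them by the order along the boundary divisors, as is done for sections in \cite{CP} and for toric bundles in \cite{Kl}, and the graded complex is computed by Kostant's theorem \cite{Ko1}. To control the remaining differentials we integrate the forms over real Schubert cells. This step is modeled on Kostant's pairing between Lie algebra cohomology and complex Schubert cells \cite{Ko2}. A different link between real Schubert cells and representation theory was found by Casian and Stanton \cite{CSt}.

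We do not treat non special line bundles, which are excluded in \cite{T3} as well. Among complete symmetric varieties they exist only in the exceptional case, that is, when there is a Hermitian factor not of tube type.

The material is arranged in three sections. Section \ref{sprel} fixes the notation and states the known results we need. In Section \ref{sforms} we express the cohomology by invariant forms and compare these with cellular cochains. Section \ref{smain} contains the main theorem and its application to complete symmetric varieties.

\section{Preliminary Results on Symmetric Varieties}\label{sprel}

This section gathers the facts on involutions, embeddings and real flag manifolds on which the proofs rest (general references are \cite{R}, \cite{CP}, \cite{Ti} and \cite{H1}).

Let $G$, $\sigma$ and $H$ be as in the introduction, and let $\fg,\fh$ be the Lie algebras of $G,H$. Choose a $\sigma$ stable maximal compact subgroup $G_c$ of $G$. Let $\fk$ and $\sqrt{-1}\,\fs$ be the $+1$ and $-1$ eigenspaces of $\sigma$ in $\Lie G_c$, so that $\fg_0=\fk\oplus\fs$ is a real form of $\fg$. Fix a maximal abelian subspace $\fa$ of $\fs$ and let $A$ be the torus with Lie algebra $\fa\otimes\C$. We regard the cocharacters of $A$ as a lattice in $\fa$. Put $K=H\cap G_c$ and let $M$ be the centralizer of $\fa$ in $K$.

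Let $T\supset A$ be the complexification of a maximal torus of $G_c$. It is $\sigma$ stable and $T=T_0A$ with $T_0=(T^\sigma)^\circ$. A weight $\lambda$ is \emph{special} if $\sigma(\lambda)=-\lambda$, that is, if it vanishes on $\Lie T_0$. We identify $\fa^*$ with the real span of the special weights. Let $\Phi$ be the root system, $W$ its Weyl group and $\Phi_0$ the set of roots vanishing on $\fa$. Choose a Borel subgroup $B\supset T$ such that $\sigma(\alpha)<0$ for all $\alpha\in\Phi^+\setminus\Phi_0$. We write $\rho$ for the half sum of $\Phi^+$, $\ell$ for the length in $W$, and $u\cdot\mu=u(\mu+\rho)-\rho$. The irreducible module $V_\mu$ has highest weight vector $v_\mu$.

The non zero restrictions of roots to $\fa$ form the restricted root system. Let $\beta_1,\ldots,\beta_r$ be its simple roots, $m_\beta$ the multiplicity of $\beta$, $\fa^+$ the closed dominant chamber and $\tW$ the Weyl group. Each $w\in\tW$ has a unique lift to $W$ preserving $\fa$ and $\Phi_0^+$, and this lift has a representative $\dot w\in K^\circ$. In this way we view $\tW$ as a subgroup of $W$. The symbol $\ell(w)$ always denotes the length in $W$; it is the sum of the $m_\beta$ over the $\beta>0$ such that $w\beta<0$.

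For $J\subset\{1,\ldots,r\}$ let $\fa_J$ be the common kernel of the $\beta_j$ with $j\notin J$, and let $\fa_J^\circ$ be the open cone in $\fa_J$ where $\beta_j>0$ for all $j\in J$. For linear forms on $\fa_J$ we write $\gamma\prec\gamma'$ if $\gamma'-\gamma$ is positive on $\fa_J^\circ$. Let $P_J=L_JU_J\supset B$ be the parabolic subgroup whose Levi factor $L_J$ is the centralizer of $\fa_J$. Its Lie algebra is $\fp_J$, the opposite subgroup is $P_J^-=\sigma(P_J)$, and $\fu_J^-$ is the nilradical of $\Lie P_J^-$. Let $o_J$ be the base point of $G/P_J$, and set
$$
H_J=H\cap L_J,\qquad \tW^J=\{w\in\tW\ |\ w\beta_j>0\textrm{ for all }j\notin J\}.
$$

For $h\in H$ the map $\Ad h$ preserves $\fh$, hence commutes with $\sigma$. In particular $H\cap P_J=H_J$ and $K$ acts on $\fs$. Further $H^\circ$ is transitive on the maximal tori on which $\sigma$ acts by inversion, it contains representatives of $N_G(A)/Z_G(A)$, and $Z_G(A)=(Z_G(A)\cap H)^\circ A$ (see \cite{R}). Applying this to $G$ and to its Levi subgroups we get
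\begin{equation}\label{ecomp}
H=H^\circ(H\cap A),\qquad M=M^\circ(H\cap A),\qquad H_J=H_J^\circ M .
\end{equation}

Let $\oX$ be the complete symmetric variety, that is, the wonderful compactification of $G_{\rm ad}/G_{\rm ad}^\sigma$. Let $\oS_1,\ldots,\oS_r$ be its boundary divisors and $z$ its unique point fixed by the opposite Borel subgroup.

\begin{proposition}\label{pwonderful}\emph{(see \cite{CP})}\\
1) A line bundle on $\oX$ is determined by the weight $\lambda$ of its fiber at $z$; we denote it by $\lb_\lambda$. One has $\cO(\oS_j)=\lb_{2\beta_j}$. If $\lambda$ is special and $(\lambda,\beta_j)>0$ for all $j$, then $\lb_\lambda$ is ample.\\
2) If $\theta$ is a sufficiently divisible special dominant weight of $G_{\rm ad}$, then $V_\theta^*$ contains a vector $h$ fixed by $G_{\rm ad}^\sigma$ with $\langle v_\theta,h\rangle=1$. The orbit map of $[h]$ extends to a morphism $\oX\to\Pj(V_\theta^*)$, under which $\cO(1)$ pulls back to $\lb_\theta$.
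\end{proposition}

We call an embedding \emph{regular} if it is smooth and toroidal. Every embedding has rational singularities and is the image of a regular one under a proper birational equivariant morphism (see \cite{Ti}). Pulling back a line bundle along this morphism does not change its cohomology. So from now on $X$ is a regular embedding, not necessarily complete, with base point $x_0$.

\begin{proposition}\label{pfan}\emph{(see \cite{V} and Section 29 in \cite{Ti})}
The embedding $X$ corresponds to a simplicial fan with support in $\fa^+$, and the following hold.\\
1) The boundary of $X$ is a divisor with normal crossings whose components $S_a$ are smooth and are indexed by the rays $a$ of the fan. For a set $\tau$ of rays, $S_\tau=\bigcap_{a\in\tau}S_a$ is non empty if and only if $\tau$ is the set of rays of a cone, which we also denote by $\tau$.\\
2) If $\eta$ is a cocharacter of $A$ in the relative interior of $\tau$, then $x_\tau=\lim_{t\to0}\eta(t)x_0$ exists and $Bx_\tau$ is open and dense in $S_\tau$.\\
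3) Let $J(\tau)$ be the set of $j$ such that $\beta_j$ is not identically zero on $\tau$, and let $X_\tau=X\setminus\bigcup_{a\notin\tau}S_a$. The natural map $G/H\to\oX$ extends to $X$. Its restriction to $X_\tau$ is an affine morphism whose image misses $\oS_j$ for all $j\notin J(\tau)$.
\end{proposition}

(Our fan is the opposite of the usual fan of valuations. The morphism in 3) is affine because the preimage of the big cell of $\oX$ is the $B$ stable affine chart of $X_\tau$.) We fix a non zero cocharacter $\eta_a$ of $A$ on each ray $a$. If $\lb$ is a linearized line bundle on $X$, we denote by $\chi_\lb$ the character of $H$ on its fiber at $x_0$ and by $n_a$ the weight of $\eta_a$ on its fiber at $x_a$.

We turn to real flag manifolds. Let $K^\circ\exp(\fa)N$ be the Iwasawa decomposition, with $N\subset B$, of the connected subgroup with Lie algebra $\fg_0$. Put $F_J=Ko_J=K^\circ o_J\subset G/P_J$ and $N_w=N\cap\dot w\,\sigma(N)\,\dot w^{-1}$.

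\begin{proposition}\label{pbruhat}\emph{(see \cite{DKV} and \cite{RS})}
The orbits $\Sigma_w=N\dot wo_J\simeq N_w$, for $w\in\tW^J$, are the cells of a CW decomposition of $F_J$. One has $\dim\Sigma_w=\ell(w)$, and the closure relations are given by the Bruhat order of $\tW$. For $J\subset J'$ the projection $F_{J'}\to F_J$ maps $\Sigma_w$ onto the cell indexed by the minimal representative of the coset of $w$. It is a diffeomorphism on $\Sigma_w$ if $w\in\tW^J$, and it lowers the dimension otherwise.
\end{proposition}

We orient the cells by choosing an orientation of each $N_w$. The group $M$ preserves every cell. It acts on the orientation of $\Sigma_w$ by the character
$$
\epsilon_w(m)=\det(\Ad m\,|\,\Lie N_w)=\pm1 .
$$

Fix a dominant weight $\mu$ and put $\nu_u=u^{-1}\cdot\mu$ for $u\in W$. For $w\in\tW$ and $\eta\in\fa$ we have $\langle\nu_w,\eta\rangle=\langle\mu+\rho,w\eta\rangle-\langle\rho,\eta\rangle$. Since the restriction of $\mu+\rho$ to $\fa$ is strictly dominant, it follows that
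\begin{equation}\label{emonotone}
\nu_{w'}\prec\nu_w\ \textrm{ on }\fa_J\qquad\textrm{whenever }w<w'\textrm{ in }\tW^J .
\end{equation}

The last two results that we need concern representations of $L_J$.

\begin{proposition}\label{pkostant}\emph{(Theorem 5.14 in \cite{Ko1})}
The $L_J$ module $H_q(\fu_J^-,V_\mu)$ is the direct sum of the irreducible modules of highest weight $\nu_u$, where $u\in W$ runs over the elements of length $q$ such that $\nu_u$ is dominant for $L_J$. The summand of $u$ is generated by the class of the $L_J$ highest weight vector
$$
\kappa_u=z_u\otimes\dot u^{-1}v_\mu\in\Lambda^q\fu_J^-\otimes V_\mu,
$$
where $z_u$ is the exterior product of root vectors of the roots $-\alpha$ with $\alpha>0$ and $u\alpha<0$.
\end{proposition}

\begin{proposition}\label{phelgason}\emph{(Cartan-Helgason, Theorem V.4.1 in \cite{H2})}
An irreducible $L_J$ module has a non zero $H_J^\circ$ invariant linear form if and only if $M\cap H_J^\circ$ fixes its highest weight vector. Such a form is unique up to scalar and does not vanish on the highest weight vector.
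\end{proposition}

\section{The Invariant Forms and the Schubert Cells}\label{sforms}

In this section we build an acyclic resolution of $\cO_X$, describe its invariant sections and integrate them over the real Schubert cells. The first step is to construct some affine varieties over $X$.

For $j=1,\ldots,r$ choose a weight $\theta_j\neq0$ as in Proposition \ref{pwonderful}, 2), orthogonal to $\beta_k$ for all $k\neq j$. Let $v_j\in V_{\theta_j}$ and $h_j\in V_{\theta_j}^*$ be the corresponding vectors and $\psi_j:X\to\Pj(V_{\theta_j}^*)$ the induced morphism. The stabilizer of the line $\C v_j$ is $P_{\{j\}}$. We define the $G$ stable open set
$$
Y_J=\{(x,go_J)\in X\times G/P_J\ |\ \langle gv_j,\psi_j(x)\rangle\neq0\textrm{ for all }j\in J\}.
$$
The projection $p_J:Y_J\to X$ is smooth. It is also affine, since we have removed a relatively ample divisor. For $J\subset J'$ there is a natural map $Y_{J'}\to Y_J$ over $X$.

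\begin{lemma}\label{lY}
Let $\tau$ be a cone of the fan and $J=J(\tau)$.\\
1) The variety $Y_\tau=p_J^{-1}(X_\tau)$ is affine.\\
2) Over $S_\tau$ the map $p_J$ is a Zariski locally trivial bundle of affine spaces.\\
3) The variety $p_J^{-1}(G/H)$ is the $G$ orbit of $(x_0,o_J)$, whose stabilizer is $H_J$.\\
4) For $a\in\tau$ the point $(x_a,o_J)$ lies in $Y_J$ and its $G$ orbit is dense in $p_J^{-1}(S_a)$.
\end{lemma}

\begin{proof}
Put $\theta=\sum_{j\in J}\theta_j$.

1) The equation $\prod_{j\in J}\langle gv_j,\psi_j(x)\rangle=0$ defines a divisor $D$ in $\oX\times G/P_J$. Its line bundle is the external product of $\lb_\theta$ with an ample bundle. Choose positive integers $c_k$, for $k\notin J$, such that $\sum c_k\beta_k$ has positive scalar product with every $\beta_k$, $k\notin J$. By Proposition \ref{pwonderful} the divisor $mD+\sum c_k(\oS_k\times G/P_J)$ is ample for large $m$, so its complement is affine. By Proposition \ref{pfan}, $Y_\tau$ is the preimage of this complement under the affine morphism $X_\tau\times G/P_J\to\oX\times G/P_J$.

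2) The vector $h_j$ has a non zero component of lowest weight $-\theta_j$. If $j\in J$ and $\eta\in\fa_J^\circ$, every other weight of $V_{\theta_j}^*$ takes a larger value on $\eta$. Hence $\psi_j(x_\tau)$ is the lowest weight line, and the $\psi_j$ with $j\in J$ map $S_\tau$ to $G/P_J^-$. Then $p_J^{-1}(S_\tau)$ is the pull back of the variety of opposite pairs in $G/P_J^-\times G/P_J$. This variety is a locally trivial bundle of big cells over $G/P_J^-$.

3) Let $v=\bigotimes_{j\in J}v_j$ and $h=\bigotimes_{j\in J}h_j$. The fiber $p_J^{-1}(x_0)$ is irreducible and is isomorphic, as an $H$ variety, to $\{y\in\C\, Gv\ |\ \langle y,h\rangle=1\}$. The orbit $Hv$ is open in it because $\fh+\fp_J=\fg$. Now take a $G_c$ invariant Hermitian product. For $\xi\in\fh$ we have $(\xi v,v)=\theta(\xi')(v,v)$, where $\xi'$ is the component of $\xi$ in $\Lie T$. This is zero, since $\xi'\in\Lie T_0$. So $v$ is a critical point of the norm on $Hv$, and this orbit is closed by the theorem of Kempf and Ness \cite{KN}. Therefore it is the whole fiber.

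4) Since $\eta_a$ is dominant, the limit $\psi_j(x_a)$ of $\eta_a(t)[h_j]$ still has a non zero component of weight $-\theta_j$. So $(x_a,o_J)\in Y_J$. Its orbit contains $Bx_a\times\{o_J\}$, hence is dense in $S_a\times G/P_J$.
\end{proof}

Let $\cN_a=\bigcup_n\cO_X(nS_a)$, and for a cone $\tau$ set
$$
\cO_\tau=\bigotimes_{a\in\tau}(\cN_a/\cO_X)\otimes\bigotimes_{a\notin\tau}\cN_a .
$$
Let $\cD_J^\bullet=p_{J*}\Omega^\bullet_{Y_J/X}$ be the relative de Rham complex. Its terms are flat quasi-coherent sheaves on $X$ and its differential is $\cO_X$ linear. We form the double complex
$$
\mathcal K^{k,q}=\bigoplus_{\dim\tau=k}\cO_\tau\otimes\cD^q_{J(\tau)} .
$$
The differential in the first index is made of the projections $\cO_\tau\to\cO_{\tau\cup\{a\}}$ and the pull back of forms, with the usual simplicial signs.

\begin{lemma}\label{lresolution}
The total complex of $\mathcal K$ is an equivariant resolution of $\cO_X$. For every vector bundle $\cE$ on $X$ the sheaves $\mathcal K^{k,q}\otimes\cE$ have no higher cohomology.
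\end{lemma}

\begin{proof}
The complex $\bigoplus_{\dim\tau=\bullet}\cO_\tau$ is the tensor product of the complexes $\cN_a\to\cN_a/\cO_X$. It resolves $\cO_X$. Indeed, local equations of the $S_a$ define a flat map to an affine space, and the complex is the pull back of a tensor power of $\C[s^{\pm1}]\to\C[s^{\pm1}]/\C[s]$.

So we have to show that $\cO_\tau\to\cO_\tau\otimes\cD_J^\bullet$ is a quasi-isomorphism for $J=J(\tau)$. If $\mathcal G$ is a coherent sheaf on $S_\tau$, then by Lemma \ref{lY}, 2), the complex $\mathcal G\otimes\cD_J^\bullet$ is locally the tensor product over $\C$ of $\mathcal G$ with the de Rham complex of an affine space. Hence it resolves $\mathcal G$. By flatness this property passes to extensions and to direct limits, and $\cO_\tau$ is obtained from such sheaves $\mathcal G$ by these operations.

Finally $\cO_\tau\otimes\cD_J^q\otimes\cE$ is the direct image of a quasi-coherent sheaf on the affine variety $Y_\tau$ under an affine morphism. This gives the second claim.
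\end{proof}

From now on $\lb$ is a special line bundle and $\mu$ is a dominant weight. Let $C_J^q$ be the space of linear forms $c$ on $\Lambda^q(\fg/\fp_J)\otimes V_\mu$ such that
$$
c(hy)=\chi_\lb(h)\,c(y)\qquad\textrm{for all }h\in H_J .
$$
Such a $c$ is the value at $o_J$ of a unique $V_\mu^*$ valued $q$-form $\omega_c$ on the open orbit $Ho_J$ satisfying $h^*\omega_c=\chi_\lb(h)\,h\,\omega_c$ for all $h\in H$. Exterior differentiation makes $C_J^\bullet$ into a complex, and pull back gives maps $C_J\to C_{J'}$ for $J\subset J'$.

Since $\fa_J$ commutes with $H_J$, the space $C_J^q$ is graded by $\fa_J^*$. We say that $c$ has \emph{weight} $\gamma$ if it vanishes on all $\fa_J$ weight spaces other than the one of weight $\gamma$. If $\eta_a\in\fa_J$, we let $R_aC_J$ be the sum of the components whose weight satisfies $\langle\gamma,\eta_a\rangle\leq n_a$.

\begin{proposition}\label{pforms}
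The space $\Hom_G(V_\mu,H^i(X,\lb))$ is the $i$-th cohomology of the total complex of
$$
\bigoplus_{\dim\tau=k}\ C^q_{J(\tau)}\Big/\sum_{a\in\tau}R_aC^q_{J(\tau)} .
$$
\end{proposition}

\begin{proof}
Put $\cE=\lb\otimes V_\mu^*$. By Lemma \ref{lresolution}, the complex $\Gamma(X,\mathcal K\otimes\cE)^G$ computes $H^i(X,\cE)^G=\Hom_G(V_\mu,H^i(X,\lb))$. Fix $\tau$ and let $J=J(\tau)$. Since $Y_\tau$ is affine and $G$ is reductive, $\Gamma(X,\cO_\tau\otimes\cD_J^q\otimes\cE)^G$ is a quotient of the space of invariant sections of $\Omega^q_{Y_J/X}\otimes p_J^*\cE$ over $p_J^{-1}(G/H)$. The kernel is the sum, over $a\in\tau$, of the subspaces of sections with no pole along $p_J^{-1}(S_a)$. By Lemma \ref{lY}, 3), evaluation at $(x_0,o_J)$ identifies the space of invariant sections with $C_J^q$, and the relative differential with the exterior differential on the fiber $Ho_J$.

It remains to see that the section $s$ defined by $c$ has no pole along $p_J^{-1}(S_a)$ exactly when $c\in R_aC_J$. If $s$ has a pole, its leading coefficient is a non zero invariant section of a vector bundle on an open subset of this divisor. By Lemma \ref{lY}, 4), it does not vanish at $(x_a,o_J)$. So we can test for a pole on the curve
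$$
t\longmapsto\eta_a(t)(x_0,o_J)=(\eta_a(t)x_0,o_J).
$$
Along this curve $\Omega^q_{Y_J/X}\otimes V_\mu^*$ is constant, and $\eta_a(t)$ multiplies an element of weight $\gamma$ by $t^{-\langle\gamma,\eta_a\rangle}$. It carries a generator of the fiber of $\lb$ at $x_0$ to $t^{n_a}$ times a section of $\lb$ along the curve which is a generator at $t=0$. Hence $s$ is regular if and only if $n_a-\langle\gamma,\eta_a\rangle\geq0$ for all the weights $\gamma$ occurring in $c$.
\end{proof}

To study the complexes $C_J$ we need a property of special weights.

\begin{lemma}\label{lspecial}
For $u\in W$, the weight $\nu_u$ is special if and only if $\mu$ is special and $u\in\tW$.
\end{lemma}

\begin{proof}
Write $\rho=\rho_0+\rho_1$, where $\rho_0$ is the half sum of $\Phi_0^+$. Then $\rho_1\in\fa^*$ and $\tW$ fixes $\rho_0$. So the dot action of $\tW$ preserves the special weights, which gives one implication.

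Conversely let $\nu=\nu_u$ be special. Choose $w\in\tW$ such that $w(\nu+\rho_1)$ is dominant for the restricted roots, and put $y=w(\nu+\rho)=w(\nu+\rho_1)+\rho_0$. The weight $y$ takes non zero integer values on the coroots, and $\langle y,\delta^\vee\rangle=1$ for the simple roots $\delta$ of $\Phi_0$. Suppose that $\langle y,\alpha^\vee\rangle<0$ for some $\alpha>0$, and choose $\alpha$ for which this negative integer is largest. Then $\alpha\notin\Phi_0$ and $\langle\rho_0,\alpha^\vee\rangle<0$. So $(\alpha,\delta)<0$ for some simple root $\delta$ of $\Phi_0$, and $\alpha^\vee+\delta^\vee$ is a positive coroot. The value of $y$ on it is $\langle y,\alpha^\vee\rangle+1$. Being non zero, this is still negative, against the choice of $\alpha$. Therefore $y$ is dominant, so $y=\mu+\rho$ and $u=w$. In particular $\mu=w\cdot\nu$ is special.
\end{proof}

If $\mu$ is special, the line $\C v_\mu$ is stable under $M$. We denote the resulting character again by $\mu$, and we put
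$$
\chi=\chi_\lb\,\mu^{-1}:M\longrightarrow\C^* .
$$

\begin{lemma}\label{lgraded}
The differential of $C_J$ is a sum $d_0+d'$, where $d_0$ preserves the weights and $d'$ lowers them strictly for the order $\prec$. If $\mu$ is not special, then $(C_J,d_0)$ is exact. If $\mu$ is special, then the evaluations at the vectors $\kappa_w$, with
$$
w\in\tW^J,\qquad \ell(w)=q,\qquad \epsilon_w=\chi,
$$
form a basis of the dual of $H^q(C_J,d_0)$.
\end{lemma}

\begin{proof}
The map $\xi\mapsto\xi+\sigma\xi$ identifies $\fu_J^-\simeq\fg/\fp_J$ with $\fh/\Lie H_J$. The differential of an equivariant form is given by the Chevalley-Eilenberg formula for $\fh$. In this formula we expand each argument $\xi_i+\sigma\xi_i$. The terms with no $\sigma\xi_i$ give the transpose $d_0$ of the boundary operator of $\Lambda^\bullet\fu_J^-\otimes V_\mu$. If $\xi_i$ has weight $-\alpha\prec0$, then $\sigma\xi_i$ has weight $\alpha$. So the other terms are transposes of operators which raise the weights strictly. This proves the first claim.

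Since $H_J$ is reductive, $H^q(C_J,d_0)$ is the space of linear forms on $H_q(\fu_J^-,V_\mu)$ which transform under $H_J$ by $\chi_\lb$. Consider the summand generated by $\kappa_u$ in Proposition \ref{pkostant}. The character $\chi_\lb$ is trivial on $H_J^\circ$, and $H_J=H_J^\circ M$. So by Proposition \ref{phelgason} this summand carries such a non zero form if and only if $M$ acts on $\kappa_u$ by $\chi_\lb$. In that case the form is unique up to scalar and does not vanish on $\kappa_u$.

If $M$ acts on $\kappa_u$ by $\chi_\lb$, then $\nu_u$ is special. By Lemma \ref{lspecial}, $\mu$ is then special and $u=w\in\tW$. For $w\in\tW$, the weight $\nu_w$ is dominant for $L_J$ exactly when $w\in\tW^J$. Further $\Ad(\dot w)z_w$ spans the top exterior power of $\Lie N_w\otimes\C$. So, when $\mu$ is special, an element $m\in M$ acts on $\kappa_w$ by $\epsilon_w(m')\mu(m')$, where $m'=\dot wm\dot w^{-1}$. As $\chi_\lb(m)=\chi_\lb(m')$, we find that
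\begin{equation}\label{echar}
M\textrm{ acts on }\kappa_w\textrm{ by }\chi_\lb\quad\Longleftrightarrow\quad\epsilon_w=\chi .
\end{equation}
This completes the proof.
\end{proof}

Suppose now that $\mu$ is special. Let $E_J^\bullet$ be the part of the cellular cochain complex of $F_J$, with complex coefficients, on which $m^*=\chi(m)$ for all $m\in M$. It has a basis of cochains $e_w$ dual to the cells $\Sigma_w$ with $w\in\tW^J$ and $\epsilon_w=\chi$. We give $e_w$ the weight $\nu_w|_{\fa_J}$, and we define $R_aE_J$ by the same inequality as $R_aC_J$. By (\ref{emonotone}) the coboundary lowers the weights strictly. For $J\subset J'$ the pull back $E_J\to E_{J'}$ sends $e_w$ to $e_w$.

The manifold $F_J$ is contained in $Ho_J$, so for $c\in C_J^q$ we can set
$$
I(c)=\sum_{w\in\tW^J,\ \ell(w)=q}\Big(\int_{\Sigma_w}\langle v_\mu,\omega_c\rangle\Big)\,e_w .
$$

\begin{theorem}\label{tintegration}
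The maps $I:C_J\to E_J$ commute with the differentials and with the pull backs. For every cone $\tau$, with $J=J(\tau)$, they induce a quasi-isomorphism
$$
C_J\Big/\sum_{a\in\tau}R_aC_J\longrightarrow E_J\Big/\sum_{a\in\tau}R_aE_J .
$$
\end{theorem}

\begin{proof}
The cells are semialgebraic subsets of a compact manifold. So the integrals converge absolutely and Stokes' formula applies (one may use a $C^1$ triangulation compatible with the cells, see \cite{OS}). Thus $I$ is a map of complexes. It commutes with pull backs by the last statement of Proposition \ref{pbruhat}. For $m\in M$ we have $m^*\langle v_\mu,\omega_c\rangle=\chi(m)\langle v_\mu,\omega_c\rangle$, so $I$ takes values in $E_J$.

We compute the integrand on $\Sigma_w\simeq N_w$. For $n\in N_w$ write
$$
n\dot w=kg,\qquad k\in K^\circ,\quad g=b(n)\,n',\quad b(n)\in\exp\fa,\quad n'\in N .
$$
After rescaling $z_w$, the vectors $n\dot w\,z_w=k(gz_w)$ form a positively oriented, left invariant field of top multivectors on $N_w$. Here $g\in P_J$ acts on $\Lambda^q(\fg/\fp_J)$ in the natural way. Since $N$ fixes $v_\mu$, we have
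$$
k^{-1}v_\mu=g\dot w^{-1}n^{-1}v_\mu=g\dot w^{-1}v_\mu .
$$
Moreover $\chi_\lb(k)=1$. Hence $\langle v_\mu,\omega_c\rangle$ takes on $k(gz_w)$ the value $c(gz_w\otimes k^{-1}v_\mu)=c(g\kappa_w)$, and
\begin{equation}\label{eintegral}
\int_{\Sigma_w}\langle v_\mu,\omega_c\rangle=\int_{N_w}c(g\kappa_w)\,dn .
\end{equation}
The group $N\cap L_J$ fixes the highest weight vector $\kappa_w$, and $\Lie U_J$ raises the $\fa_J$ weights strictly. Therefore
$$
g\kappa_w=\nu_w(b(n))\,\kappa_w+(\textrm{terms of weights}\succ\nu_w).
$$

Let $c$ have weight $\gamma$. Then (\ref{eintegral}) vanishes unless $\nu_w\prec\gamma$ or $\nu_w=\gamma$ on $\fa_J$. In particular $I(R_aC_J)\subset R_aE_J$. If $\nu_w=\gamma$, then (\ref{eintegral}) equals
$$
c(\kappa_w)\int_{N_w}\nu_w(b(n))\,dn .
$$
The last integral, which is a partial Harish-Chandra $c$-function, has a positive integrand. It is finite when $\epsilon_w=\chi$, because Lemma \ref{lgraded} provides a $c$ of weight $\nu_w$ with $c(\kappa_w)\neq0$. So the part of $I$ which preserves the weights has the form
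$$
I_0(c)=\sum_{\epsilon_w=\chi}t_w\,c(\kappa_w)\,e_w\qquad\textrm{with all }t_w>0 .
$$
By Lemma \ref{lgraded}, $I_0$ is a quasi-isomorphism from $(C_J,d_0)$ to $(E_J,0)$ in each weight.

Dividing by the sum of the $R_a$ removes the same set of weights on both sides. Filter the two quotients by the value of the weight on a fixed element of $\fa_J^\circ$. These filtrations are finite and the graded map is induced by $I_0$. The theorem follows.
\end{proof}

\section{The Borel-Weil-Bott Theorem}\label{smain}

We first describe the cell complex which appears in the answer. Let $\Sph=(\fs\setminus0)/\R_{>0}$, and for a cone $\tau\neq0$ let $\Delta_\tau$ be the simplex $(\tau\setminus0)/\R_{>0}$. The chamber $\fa^+$ is a fundamental domain for $K$ in $\fs$, and the stabilizer in $K$ of a point of $\fa_J^\circ$ is $K\cap P_J$. So the map
\begin{equation}\label{eglue}
F_{J(\tau)}\times\Delta_\tau\longrightarrow\Sph,\qquad(k\,o_{J(\tau)},x)\longmapsto\Ad(k)x
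\end{equation}
is well defined and is injective over the interior of $\Delta_\tau$. For $w\in\tW^{J(\tau)}$ let $[w,\tau]$ be the image of the product of $\Sigma_w$ with this interior. It is a cell of dimension $\ell(w)+\dim\tau-1$. By Proposition \ref{pbruhat} these cells form a CW complex, for which the maps (\ref{eglue}) are cellular. If $X$ is complete they cover $\Sph$.

We define $Z(\lb,\mu)$ as the union of the cells $[w,\tau]$ such that
$$
\langle w^{-1}\cdot\mu,\eta_a\rangle>n_a\qquad\textrm{for all }a\in\tau .
$$
This is a closed subcomplex, by (\ref{emonotone}) and because the left hand side depends on $w$ only through $w\eta_a$. The group $M$ preserves $[w,\tau]$ and acts on its orientation by $\epsilon_w$. A superscript $\chi$ will denote the classes on which $m^*=\chi(m)$ for all $m\in M$. As usual $\widetilde H^{-1}(\emptyset,\C)=\C$, with the trivial action.

We can now prove our main result.

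\begin{theorem}\label{tmain}
Let $\lb$ be a special line bundle on a regular embedding $X$ of $G/H$ and let $\mu$ be a dominant weight.\\
1) If $\mu$ is not special, then $V_\mu$ occurs in no $H^i(X,\lb)$.\\
2) If $\mu$ is special and $\chi=\chi_\lb\mu^{-1}$, then for all $i\geq0$
$$
\Hom_G(V_\mu,H^i(X,\lb))\simeq\widetilde H^{i-1}(Z(\lb,\mu),\C)^\chi .
$$
\end{theorem}

\begin{proof}
If $\mu$ is not special, each complex $C_{J(\tau)}/\sum R_aC_{J(\tau)}$ is exact by Lemma \ref{lgraded} and the filtration by weights. So 1) follows from Proposition \ref{pforms}.

Let $\mu$ be special. By Proposition \ref{pforms} and Theorem \ref{tintegration}, the left hand side in 2) is the $i$-th cohomology of the total complex of
\begin{equation}\label{etotal}
\bigoplus_{\dim\tau=k}\ E^q_{J(\tau)}\Big/\sum_{a\in\tau}R_aE^q_{J(\tau)} .
\end{equation}
The summands with $\tau\neq0$ have one basis vector, in degree $\ell(w)+\dim\tau$, for each cell $[w,\tau]$ of $Z(\lb,\mu)$ with $\epsilon_w=\chi$. The summand with $\tau=0$ is $\C$, in degree $0$, if $\chi=1$, and it is zero otherwise.

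Since the maps (\ref{eglue}) are cellular, the boundary of $[w,\tau]$ is the image of the boundary of $\Sigma_w\times\Delta_\tau$. One part of it comes from the boundary of $\Sigma_w$ in $F_{J(\tau)}$. The other is the alternating sum of the cells $[w,\tau']$, over the facets $\tau'$ of $\tau$ such that $w\in\tW^{J(\tau')}$; for $\tau'=0$ this is the augmentation. These are the transposes of the two differentials of (\ref{etotal}). Hence (\ref{etotal}) is the $\chi$ part of the augmented cellular cochain complex of $Z(\lb,\mu)$, shifted by one.
\end{proof}

As explained in Section \ref{sprel}, the theorem applies to any normal embedding after pull back to a regular one. The incidence numbers of real Schubert cells are $0$ or $\pm2$, and they are determined in \cite{Koc} and \cite{RS}. So (\ref{etotal}) is an explicit complex with integer coefficients. It has at most $|\tW|$ basis vectors for each cone, whatever $\lb$ and $\mu$ are.

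We now specialize to complete symmetric varieties. Let $G$ be semi-simple and simply connected, let $H$ be the preimage of $G_{\rm ad}^\sigma$, and let $X=\oX$. The cones are the faces of $\fa^+$, and we identify them with the sets $J$. Let $\Gamma=\bigoplus_j\Z\,2\beta_j$ and fix a special weight $\lambda\in\Pic(X)$. For $\nu=\lambda+\sum_jk_j2\beta_j$ in $\lambda+\Gamma$ put
$$
J^+(\nu)=\{j\ |\ k_j>0\},\qquad J^-(\nu)=\{j\ |\ (\nu+\rho,\beta_j)<0\},
$$
and let $\ell(\nu)$ be the number of $\alpha\in\Phi^+$ with $(\nu+\rho,\alpha)<0$. Define $N^i(\lambda,\mu)$ as the number of weights $\nu\in(\lambda+\Gamma)\cap W\cdot\mu$ such that
$$
J^+(\nu)=J^-(\nu)\qquad\textrm{and}\qquad\ell(\nu)+|J^+(\nu)|=i .
$$
In minimal rank this is the multiplicity of $V_\mu$ in $H^i(X,\lb_\lambda)$, by \cite{Ka}, \cite{T1} and \cite{T2}. The first part of the next theorem should be compared with the upper bound in \cite{T3}; the point here is the second part.

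\begin{theorem}\label{tclosed}
1) The multiplicity of $V_\mu$ in $H^i(X,\lb_\lambda)$ is at most $N^i(\lambda,\mu)$.\\
2) Equality holds for all special $\lambda$, all $\mu$ and all $i$ if and only if each irreducible component of the restricted root system satisfies one of the following conditions:
\begin{itemize}
\item[(a)] $m_\beta+m_{2\beta}\geq2$ for every simple root $\beta$;
\item[(b)] it has type $\mathsf A_1$, or it has type $\mathsf C_n$ with $n\geq2$ and its short roots have even multiplicity.
\end{itemize}
\end{theorem}

\begin{proof}
A multiple of $\lambda$ lies in $\Gamma$, so a power of $\lb=\lb_\lambda$ has a non zero invariant section on $G/H$. Thus $\lb$ is special. The group $H\cap A$ fixes the closure of $Ax_0$ pointwise, and $\eta_j$ fixes the closure of $Ax_j$ pointwise. Both closures are connected and contain $z$. Hence $\chi_\lb=\lambda$ on $H\cap A$ and $n_j=\langle\lambda,\eta_j\rangle$.

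If $\mu$ is not special, both numbers in 1) are zero by Theorem \ref{tmain} and Lemma \ref{lspecial}. Let $\mu$ be special and $w\in\tW$. By (\ref{ecomp}) and (\ref{echar}), the condition $\epsilon_w=\chi$ says that $\nu_w-\lambda$ is trivial on $T_0(H\cap A)$. This group is the common kernel of the characters $2\beta_j$, so the condition says that $\nu_w\in\lambda+\Gamma$. By Lemma \ref{lspecial} every element of $(\lambda+\Gamma)\cap W\cdot\mu$ arises in this way. Further $\ell(w)=\ell(\nu_w)$, and $w\in\tW^J$ if and only if $J^-(\nu_w)\subset J$. So (\ref{etotal}) has a basis indexed by the pairs
$$
(\nu,J),\qquad\nu\in(\lambda+\Gamma)\cap W\cdot\mu,\qquad J^-(\nu)\subset J\subset J^+(\nu),
$$
where $(\nu,J)$ has degree $\ell(\nu)+|J|$.

One of the two differentials fixes $\nu$ and adds an element to $J$. For a fixed $\nu$ it gives the complex of a Boolean interval, which is exact unless $J^-(\nu)=J^+(\nu)$. So its cohomology in degree $i$ has dimension $N^i(\lambda,\mu)$. The spectral sequence of the double complex proves 1). We also see that equality holds if the cellular differentials of all the $F_J$ vanish.

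The cochain complex of $F_J$ embeds in that of $F=F_{\{1,\ldots,r\}}$, and $F$ is the product of the flag manifolds of the irreducible components. So, to prove that the conditions in 2) are sufficient, it is enough to show that the differential of $F$ vanishes when the restricted root system is irreducible and satisfies (a) or (b).

In case (a), recall that $\ell(w)$ is the sum of the numbers $m_\beta+m_{2\beta}$ over the letters $s_\beta$ of a reduced word for $w$ in $\tW$. By the subword property, $w<w'$ implies $\ell(w')\geq\ell(w)+2$. So the differential vanishes.

In case (b), take $m\in H\cap A$ on which the long simple root has value $-1$ and the short simple roots have value $1$ (in type $\mathsf A_1$ we count the root as long). Then every long root has value $-1$ on $m$. The short roots have even multiplicity, so $\epsilon_w(m)=(-1)^{\ell(w)}$ for all $w$. The differential commutes with $m$, hence it vanishes.

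Conversely, suppose that some component satisfies neither condition. By the table of multiplicities (Chapter X, Table VI in \cite{H1}) there are three possibilities:
\begin{itemize}
\item[(i)] two simple roots span a subsystem of type $\mathsf A_2$ with multiplicity one;
\item[(ii)] the corresponding factor of $\fg_0$ is $\mathfrak{so}(2,q)$ with $q\geq3$ odd;
\item[(iii)] this factor is the split form of $\mathsf G_2$.
\end{itemize}
In each case some $F_{\{j\}}$ has a cell whose closure is a closed non orientable manifold. It is the real projective plane in (i), the real projective quadric of signature $(2,q)$ in (ii), and the one of signature $(3,4)$ in (iii). This cell is not a cycle. Hence there is $w\in\tW^{\{j\}}$, with $w\neq1$, whose dual cochain has non zero coboundary.

Choose $\nu\in\Gamma$ such that $w\nu$ is dominant and far from the walls of the restricted chamber. Then $\mu=w\cdot\nu$ is special and dominant. Take $\lambda=n(\sum_{k\neq j}2\beta_k-2\beta_j)$ with $n$ large. Then $Z(\lb_\lambda,\mu)=F_{\{j\}}$ and $\epsilon_w=\chi$. The sum $\sum_iN^i(\lambda,\mu)$ is the number of cells of positive dimension in $F_{\{j\}}$ with character $\chi$. Since $e_w$ has non zero coboundary, the dimension of $\widetilde H^*(F_{\{j\}},\C)^\chi$ is strictly smaller. By Theorem \ref{tmain} equality fails for some $i$.
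\end{proof}

In terms of irreducible symmetric pairs, conditions (a) and (b) give the pairs of minimal rank, the three series listed in the introduction, and
\begin{gather*}
SO_{2n+1}/SO_{2n},\qquad SO_{2n}/(SO_2\times SO_{2n-2}),\\
\mathsf F_4/Spin_9,\qquad \mathsf E_6/(Spin_{10}\cdot\C^*),\qquad \mathsf E_7/(\mathsf E_6\cdot\C^*).
\end{gather*}

Let us write out Theorem \ref{tmain} for complete quadrics, where every line bundle is special. Here $G=SL_n$, and $\fs$ is the space of real symmetric matrices of trace zero. We write weights as $n$-tuples with sum zero. For a subspace $U\subset\R^n$ whose intersections with the standard flag jump in the positions $i_1,\ldots,i_j$, put
$$
|U|=(\mu+\rho)_{i_1}+\cdots+(\mu+\rho)_{i_j}.
$$
Take a non zero matrix in $\fs$ with eigenvalues $s_1\geq\cdots\geq s_n$. Whenever $s_j>s_{j+1}$, let $U_j$ be the sum of the eigenspaces of $s_1,\ldots,s_j$. Then the matrix defines a point of $Z(\lb_\lambda,\mu)$ if and only if
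$$
|U_j|>(\lambda+\rho)_1+\cdots+(\lambda+\rho)_j\qquad\textrm{for all such }j .
$$
The weights used at the end of the last proof show that every real Grassmannian occurs as some $Z(\lb_\lambda,\mu)$.

The simplest cancellation appears for $n=3$, a case treated in \cite{T3}. Let $\alpha_1,\alpha_2$ be the simple roots and $\omega_1,\omega_2$ the fundamental weights, and take $\lambda=-10\omega_1+6\omega_2$ and $\mu=\omega_2$. The set $(\lambda+\Gamma)\cap W\cdot\mu$ consists of
$$
-2\omega_1+2\omega_2=\lambda+4\alpha_1\qquad\textrm{and}\qquad-4\omega_1=\lambda+2\alpha_1-2\alpha_2 .
$$
Both have $J^+=J^-=\{1\}$, so $N^2(\lambda,\mu)=N^3(\lambda,\mu)=1$. However $Z(\lb_\lambda,\mu)$ is a real projective plane, and so $V_\mu$ occurs in no degree.

We close with a remark on non special line bundles. Lemma \ref{lresolution} does not involve $\lb$, and the proof of Proposition \ref{pforms} works for any linearized line bundle. The hypothesis on $\lb$ is used at two later points. In Lemma \ref{lgraded} it forces the relevant elements of $W$ to lie in $\tW$, so that they index real cells. In Theorem \ref{tintegration} it removes the factor $\chi_\lb(k)$ from the integrand, which would otherwise destroy the positivity of the constants $t_w$. We do not know a topological model which replaces $Z(\lb,\mu)$ in the non special case.

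\end{document}
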